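\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\trace}{\operatorname{tr}}
\newcommand{\xR}{\vec\xi_R}
\newcommand{\xQ}{\vec\xi_Q}

\begin{document}

\title{An elementary proof of Elling's nonexistence theorem for regular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
    We study self-similar potential flow in the corner between two walls.
    Elling showed that a local regular reflection on one wall has no global transonic
    extension if the strong-type reflected shock makes an obtuse downstream angle with the
    other wall. This refutes the detachment criterion as a general rule.
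    His proof relies on strict convexity of the shock polar, monotonicity of normal shocks,
    the strong maximum principle and the Hopf lemma.
    We give a proof that needs none of the four. It consists of the first and second
    derivative tests, the intermediate value theorem, and a term-by-term comparison of the
    jump conditions at two points.
\end{abstract}

76H05; 76L05

\section{Introduction}

Let a shock in a compressible gas strike a solid wall obliquely.
Seen from the \emph{reflection point} where the two meet, the gas arrives parallel to the
wall (state $1$) and is turned towards the wall by this \emph{incident} shock (state $2$).
In \emph{regular reflection} (RR) a second shock turns it back (state $3$).

Accordingly, a \emph{local reflected shock} is an admissible shock through the reflection
point with state $2$ upstream and with downstream flow parallel to the wall.
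If there is one, we say that \emph{local RR} exists. Usually there are then two.
The one with the least downstream speed, measured from the reflection point, is
\emph{strong-type}; the other is \emph{weak-type}.

The \emph{detachment criterion}, which goes back to von Neumann \cite{neumann}
(see \cite{ben-dor}), asserts that some local RR extends to a global flow whenever local RR
exists. Elling \cite{detach} tested it on the following problem (Figure \ref{fig:corner}).
Downstream of the reflection point, the \emph{reflection wall} forms a corner with a second,
\emph{opposite} wall, along which state $2$ satisfies the slip condition.
One asks for a flow of the following kind.

\begin{definition}
    \label{def:class}%
    A \emph{transonic} (or sonic) \emph{global RR} is a self-similar potential flow between
    the walls, with slip conditions and admissible shocks
    (Sections \ref{sec:potf} and \ref{sec:shock}), that has this structure.
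    The constant states $1$ and $2$ are divided by a straight incident shock.
    The reflected shock is an arc, $C^1$ up to its ends, that runs from the reflection point
    to the opposite wall and is perpendicular to the latter.
    It has state $2$ upstream and cuts off a bounded open region $\Omega$ at the corner.
    Density and velocity are continuous on $\overline\Omega$, and the flow is elliptic in
    $\Omega$.
\end{definition}

\begin{definition}
    \label{def:angle}%
    Follow the tangent of the strong-type local reflected shock from the reflection point
    into the gas. The \emph{angle condition} is \emph{violated} if this ray meets the
    opposite wall at an angle $>90^\circ$ on its downstream side, which is the side of the
    corner.
\end{definition}

\begin{theorem}[Elling {\cite[Theorem 1]{detach}}]
    \label{th:main}%
    If local RR exists and the angle condition is violated, then there is no global RR as in
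    Definition \ref{def:class}, of either weak or strong type.
\end{theorem}

The statement in \cite{detach} also assumes that the weak-type shock is transonic; we will
not use this. Elling deduces from the theorem that the detachment criterion can fail and that
strong-type RR can be structurally unstable, in contrast to the weak-type flows of
\cite{sonic}.

His proof examines a maximum point of the velocity potential. The strong maximum principle
and the Hopf lemma place it on the reflected shock. To exclude it there, he imports two
results on the solutions of the jump conditions: the \emph{shock polar} (the curve of possible
downstream velocities) is strictly convex \cite[Theorem 1]{sonic}, and the velocity behind a
normal shock is monotone in the shock speed \cite[Proposition 2.9]{elling-liu}.
We know of no other proof of the full theorem. The later nonexistence results in
\cite{strong} and \cite[Appendix B]{bcf} concern strong-type shocks only.

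We keep Elling's idea of maximizing the potential in the rest frame of the corner, and his
observation that the shock is perpendicular to the opposite wall at a maximum other than the
reflection point. The new step is the way this point is compared with the reflection point.
We read off the factor $s$ by which the shock slows the gas at the maximum, and insert the
\emph{same factor} into the jump conditions at the reflection point. The resulting defect in
the mass flux has an evident sign, and the intermediate value theorem does the rest.
The jump conditions are never solved or differentiated.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.3]
    \draw[very thick] (6.2,0) -- (0,0) -- (5.8,2.9);
    \draw[thick] (4,2) -- (6.2,2);
    \draw[thick] (4,2) .. controls (3.6,1.55) and (3,1.25) .. (3,0.85)
                       .. controls (3,0.55) and (3.15,0.35) .. (3.15,0);
    \draw[dashed] (4,2) -- (3.55,0);
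    \draw[dotted] (0,0) -- (3,0.85);
    \fill (4,2) circle (1.3pt) node[above left] {$\xR=(a,b)$};
    \fill (3,0.85) circle (1.3pt) node[right] {$\xQ$};
    \draw[->] (5.6,0.7) -- (4.7,0.7) node[midway,below] {$\vec v_2$};
    \node[left] at (0,0) {$0$};
    \node[below] at (1.7,0) {$A$};
    \node[above] at (1.7,0.9) {$B$};
    \node at (3.5,1.25) {$S$};
    \node at (2.4,0.3) {$\Omega$};
    \node at (5.7,2.35) {$1$};
    \node at (5.15,1.35) {$2$};
\end{tikzpicture}
\caption{A hypothetical global RR. The strong-type tangent (dashed) violates the angle
condition. The potential is largest at $\xQ$.}
\label{fig:corner}
\end{figure}

\section{Potential flow}
\label{sec:potf}

In similarity coordinates $\vec\xi=(\xi,\eta)=\vec x/t$ the flow is described by a potential
$\psi$. The \emph{velocity} is $\vec v=\nabla\psi$. The \emph{pseudo-velocity}
$\vec z=\vec v-\vec\xi$ is the velocity seen from the moving point $t\vec\xi$.
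With $\rho>0$ the density, conservation of mass and Bernoulli's law read
\begin{equation}
    \nabla\cdot(\rho\vec z)+2\rho=0,\qquad
    \pi(\rho)+\tfrac12|\vec z|^2=\tfrac12|\vec\xi|^2-\psi.
    \label{eq:potf}
\end{equation}
Here $\pi'(\rho)=c^2/\rho$, where $c$ is the sound speed. For a polytropic gas,
$c^2=c_0^2(\rho/\rho_0)^{\gamma-1}$ with $\gamma>1$, so $\pi$ is strictly increasing and
unbounded above.

Eliminating $\rho$ gives
\begin{equation}
    \trace(M\nabla^2\psi)=0,\qquad M:=c^2I-\vec z\,\vec z^{\,T}.
    \label{eq:nondiv}
\end{equation}
The flow is \emph{elliptic} where $|\vec z|<c$, that is, where $M$ is positive definite.
As in \cite{detach}, the flows of Definition \ref{def:class}
have\footnote{Requiring $C^2$ loses nothing: by standard interior regularity, a $C^1$ weak
solution of \eqref{eq:potf} is smooth where it is elliptic.}
$\psi\in C^1(\overline\Omega)\cap C^2(\Omega)$.

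The \emph{slip condition} on a wall with normal $\vec n$ is $\vec z\cdot\vec n=0$.
By a change of inertial frame we put the corner at $\vec\xi=0$. Then
\begin{equation}
    \vec\xi\cdot\vec n=0\quad\text{and}\quad\nabla\psi\cdot\vec n=0
    \qquad\text{on both walls.}
    \label{eq:slip}
\end{equation}

\section{Shock conditions}
\label{sec:shock}

Across a shock, $\psi$ is continuous and mass is conserved. Let $u,d$ label the upstream and
downstream limits. Let $z^n$ be the component of $\vec z$ along the downstream unit normal and
$z^t$ the tangential component. In view of \eqref{eq:potf}, the jump conditions at a point are
\begin{align}
    z^t_d &= z^t_u, \label{eq:tan}\\
    \rho_dz^n_d &= \rho_uz^n_u, \label{eq:mass}\\
    2\pi(\rho_d)-2\pi(\rho_u) &= |\vec z_u|^2-|\vec z_d|^2. \label{eq:bern}
\end{align}
The shock is \emph{admissible} if $z^n_u\geq z^n_d>0$.

\section{Nonexistence of global RR}
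\label{sec:proof}

Assume from now on the hypotheses of Theorem \ref{th:main}.
The strong-type tangent and the two walls bound a triangle with an obtuse angle at the foot of
the tangent, so the corner is acute. Take the opposite wall to be the positive $\xi$-axis, with
the gas above it. The velocity of state $2$ is parallel to this wall and directed into the
other one. Thus the reflection point and this velocity are
\[
    \xR=(a,b),\qquad \vec v_2=(-U,0),\qquad\text{with } a,b,U>0.
\]

At $\xR$ the upstream pseudo-velocity is $\vec z_u=-(a+U,b)$. A downstream pseudo-velocity
parallel to the reflection wall has the form $\vec z_d=-s\xR$, and the jump is then
\[
    \vec N(s):=\vec z_d-\vec z_u=\big(U+(1-s)a,\ (1-s)b\big).
\]
For $s\in[0,1]$ let $\hat\rho(s)$ be the density that \eqref{eq:bern} assigns to $\vec z_d$:
\begin{equation}
    2\pi(\hat\rho(s))-2\pi(\rho_2)=U^2+2Ua+(1-s^2)(a^2+b^2).
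    \label{eq:rhohat}
\end{equation}
The right-hand side is positive, so $\hat\rho$ is well defined and continuous.

\begin{proposition}
    \label{prop:local}%
    Every local reflected shock has $s>1$. Moreover,
    \begin{equation}
        s\hat\rho(s)<\rho_2\Big(1+\frac Ua\Big)\qquad\text{for all } s\in[0,1].
        \label{eq:key}
    \end{equation}
\end{proposition}
\begin{proof}
    A local reflected shock has $\vec z_d\cdot\vec z_u=z^n_dz^n_u+(z^t_u)^2>0$, hence $s>0$.
    So the strong-type shock is the one with the least $s$.
    By \eqref{eq:tan} it is normal to $\vec N(s)$. If it had $s\leq1$, its tangent would meet
    the $\xi$-axis at
    \[
        \xi=a+\frac{(1-s)b^2}{U+(1-s)a}\geq a,
    \]
    making an angle $\leq90^\circ$ on the side of the corner. This proves the first claim.

    For $s\in[0,1]$ consider the defect in the mass flux,
    \begin{align*}
        F(s) &:= \big(\hat\rho(s)\vec z_d-\rho_2\vec z_u\big)\cdot\vec N(s)\\
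             &\phantom{:}= \big[\rho_2(a+U)-s\hat\rho(s)a\big]\big(U+(1-s)a\big)
                 +\big[\rho_2-s\hat\rho(s)\big](1-s)b^2.
    \end{align*}
    Clearly $F(0)>0$. Suppose $F(s)=0$ for some $s\in(0,1]$. Then
    \eqref{eq:tan}--\eqref{eq:bern} hold with the downstream normal $-\vec N/|\vec N|$, and
    \[
        z^n_d=s\,\xR\cdot\vec N/|\vec N|>0,\qquad z^n_u-z^n_d=|\vec N|>0.
    \]
    This is a local reflected shock with $s\leq1$, which we have excluded.
    By the intermediate value theorem, $F>0$ on $[0,1]$.
    Hence at least one of the two square brackets is positive, and either case gives
    \eqref{eq:key}.
\end{proof}

Given a global RR, write $A$, $B$, $S$ for the parts of $\partial\Omega$ on the opposite wall,
the reflection wall and the reflected shock, without their endpoints.

\begin{proposition}
    \label{prop:max}%
    The maximum of $\psi$ over $\overline\Omega$ is attained on $\overline S$.
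\end{proposition}
\begin{proof}
    Fix a vector $\vec e$ pointing from the corner strictly between the walls.
    For $\delta>0$ set
    \[
        \psi_\delta:=\psi+\delta|\vec\xi+\vec e|^2.
    \]
    In $\Omega$, \eqref{eq:nondiv} gives $\trace(M\nabla^2\psi_\delta)=2\delta\trace M>0$,
    whereas this trace would be $\leq0$ at a maximum.
    On $A$ and $B$, with $\vec n$ the inner normal, \eqref{eq:slip} gives
    $\nabla\psi_\delta\cdot\vec n=2\delta\,\vec e\cdot\vec n>0$.
    At the corner the two slip conditions force $\nabla\psi=0$, so
    $\nabla\psi_\delta\cdot\vec e=2\delta|\vec e|^2>0$.
    Thus $\psi_\delta$ attains its maximum on $\overline S$. Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
    Suppose a global RR exists. Let $\xQ=(q,\eta_Q)\in\overline S$ maximize $\psi$ over
    $\overline\Omega$, and let $\rho,\vec v$ be the downstream state at $\xQ$.
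    On $\overline S$ the potential equals its upstream value $\text{const}-U\xi$.
    So $\xQ$ minimizes $\xi$ on $\overline S$; in particular $0<q\leq a$.
    The segment from $0$ to $\xQ$ therefore meets $\overline S$ only at $\xQ$, and so lies in
    $\overline\Omega$. Differentiating $\psi$ along it, we get
    \begin{equation}
        \vec v\cdot\xQ\geq0.
        \label{eq:out}
    \end{equation}
    At the reflection point the downstream velocity is $(1-s)\xR$ with $s>1$, by
    Proposition \ref{prop:local}. Hence $\xQ\neq\xR$.

    It follows that the shock is vertical at $\xQ$: by minimality of $\xi$ if $\xQ\in S$, and
    by Definition \ref{def:class} if $\xQ$ is on the opposite wall.
    By \eqref{eq:tan}, $\vec v$ is horizontal like $\vec v_2$. We may therefore write
    \[
        \vec v=\big((1-s)q,\,0\big)
    \]
    with a new number $s$, and \eqref{eq:out} says $s\leq1$.
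    The horizontal pseudo-velocity at $\xQ$ is $-(q+U)$ upstream and $-sq$ downstream.
    So \eqref{eq:mass} and \eqref{eq:bern} become
    \[
        s\rho=\rho_2\Big(1+\frac Uq\Big),\qquad
        2\pi(\rho)-2\pi(\rho_2)=U^2+2Uq+(1-s^2)q^2.
    \]
    The first equation shows $s>0$. Since $0<q\leq a$, each term on the right of the second is
    at most the corresponding term in \eqref{eq:rhohat}, so $\rho\leq\hat\rho(s)$. Thus
    \[
        s\hat\rho(s)\geq s\rho=\rho_2\Big(1+\frac Uq\Big)\geq\rho_2\Big(1+\frac Ua\Big),
    \]
    contradicting \eqref{eq:key}.
\end{proof}

\section{Comparison with the earlier proof}

The argument of \cite{detach} passes through an auxiliary exact shock, the vertical one through
$\xR$. Convexity of the polar compares it with the strong-type shock, and monotonicity of
normal shocks compares it with the shock at $\xQ$. Both facts rest on the analysis in
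\cite{elling-liu} of how the downstream state depends on the speed and direction of a shock.
Our auxiliary state $(\hat\rho(s),-s\xR)$ satisfies the slip condition and Bernoulli's law but
need not conserve mass. This makes it explicit, so that both comparisons can be read off from
formulas.

Two devices used above are standard. Replacing the shock normal by the velocity jump, as in
$F$, is done for example in \cite{sonic,strong}. Adding a strict subsolution is the textbook
proof of the weak maximum principle \cite[Theorem 3.1]{gt}. Elling adds a linear function to
$\psi$. The off-center paraboloid in Proposition \ref{prop:max} handles the interior, the walls
and the corner together, which is why no theorem on elliptic equations has to be quoted there.

\section{Interpretation}

When the angle condition is violated, the gas behind the reflection point moves towards the
corner. On the other hand, the walls force the existence of a shock point $\xQ$ behind which it
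does not. We have seen that the two facts conflict simply because, in Bernoulli's law, a larger
drop in $|\vec z|^2$ means a larger density. The shape of the shock polar plays no role.
Indeed Section \ref{sec:proof} applies unchanged to every smooth $\pi$ with $\pi'>0$ that is
unbounded above, with admissibility and strong type defined as here. Convexity of the polar is
a more delicate matter for general equations of state; see \cite{polars}.

Elling remarks that his theorem could in principle be extended to supersonic reflections.
For a continuous transition from hyperbolic to elliptic flow, the structure constructed in
\cite{chen-feldman,rrefl}, this is now immediate. In such flows the non-elliptic part of
$\Omega$ carries the constant velocity $\vec v(\xR)$.

\begin{corollary}
    Theorem \ref{th:main} remains true for $\psi\in C^1(\overline\Omega)$ if ellipticity and
    $C^2$ regularity are required only on the part of $\Omega$ where
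    $\vec v\neq\vec v(\xR)$.
\end{corollary}
\begin{proof}
    These two properties were used only at an interior maximum of $\psi_\delta$, where
    $|\vec v|=2\delta|\vec\xi+\vec e|$. For small $\delta$ this is less than $|\vec v(\xR)|$,
    which is positive by Proposition \ref{prop:local}.
\end{proof}

Flows with further shocks inside $\Omega$ are not covered, here or in \cite{detach}.

\begin{thebibliography}{99}

\bibitem{bcf}
M.~Bae, G.-Q.~Chen and M.~Feldman,
\emph{Prandtl-Meyer reflection configurations, transonic shocks, and free boundary problems},
arXiv:1901.05916.

\bibitem{ben-dor}
G.~Ben-Dor, \emph{Shock Wave Reflection Phenomena}, Springer, 1992.

\bibitem{chen-feldman}
G.-Q.~Chen and M.~Feldman,
\emph{Global solutions of shock reflection by large-angle wedges for potential flow},
Ann.\ of Math.\ 171 (2010); arXiv:0708.2540.

\bibitem{sonic}
V.~Elling, \emph{Counterexamples to the sonic criterion},
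Arch.\ Ration.\ Mech.\ Anal.\ 194 (2009); arXiv:0810.2137.

\bibitem{detach}
V.~Elling,
\emph{Instability of strong regular reflection and counterexamples to the detachment criterion},
SIAM J.\ Appl.\ Math.\ 70 (2009); arXiv:0908.0106.

\bibitem{rrefl}
V.~Elling, \emph{Regular reflection in self-similar potential flow and the sonic criterion},
Commun.\ Math.\ Anal.\ 8 (2010), no.~2, 22--69.

\bibitem{strong}
V.~Elling, \emph{Non-existence of strong regular reflections in self-similar potential flow},
J.\ Differential Equations 252 (2012); arXiv:1104.0330.

\bibitem{polars}
V.~Elling, \emph{Convexity of shock polars}, arXiv:2312.16469.

\bibitem{elling-liu}
V.~Elling and T.-P.~Liu, \emph{Supersonic flow onto a solid wedge},
Comm.\ Pure Appl.\ Math.\ 61 (2008), 1347--1448.

\bibitem{gt}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

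\bibitem{neumann}
J.~von Neumann, \emph{Oblique reflection of shocks},
Explosives Research Report 12, Navy Department, Bureau of Ordnance, 1943.

\end{thebibliography}

\end{document}
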